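\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\tw}{tw}
\def\dd{\hbox{-}}

\title[Even-hole-free graphs of bounded degree]{A short proof that even-hole-free graphs\\ of bounded degree have bounded treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abrishami, Chudnovsky and Vu\v{s}kovi\'c proved that the treewidth of an even-hole-free graph, and more generally of a $C_4$-free odd-signable graph, is bounded in terms of its maximum degree. Their proof relies on a decomposition theorem for this class. Later proofs rely on the grid minor theorem, or on cutset theorems for wheels and pyramids combined with Ramsey-type arguments.

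We give a short proof from first principles. It applies to the larger class of (theta, prism)-free graphs, and shows that each such graph has a balanced separator dominated by at most $19$ vertices. Consequently, a (theta, prism)-free graph with maximum degree $\delta$ has treewidth at most $57(\delta+1)$.
\end{abstract}

\maketitle

\section{Introduction}

We consider only finite simple graphs. Induced cycles on four or more vertices are called \emph{holes}, and a graph all of whose holes have odd length is \emph{even-hole-free}. A graph is \emph{odd-signable} if its edges can be labeled with $0$ and $1$ so that the labels on each triangle and on each hole have an odd sum. Labeling every edge with $1$ shows that even-hole-free graphs are odd-signable.

A \emph{tree decomposition} of a graph $G$ assigns a \emph{bag} $\chi(t)\subseteq V(G)$ to each node $t$ of a tree, so that the two ends of every edge of $G$ share a bag, and for every vertex $v$ the nodes whose bags contain $v$ form a nonempty subtree. Its \emph{width} is one less than the size of a largest bag, and the \emph{treewidth} $\tw(G)$ is the least possible width. Aboulker, Adler, Kim, Sintiari and Trotignon \cite{AAKST} conjectured that bounding the maximum degree of an even-hole-free graph bounds its treewidth. This was confirmed in the following form.

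\begin{theorem}[Abrishami, Chudnovsky and Vu\v{s}kovi\'c \cite{ACV}]\label{thm:acv}
There is a function $f$ such that $\tw(G)\le f(\delta)$ whenever $G$ is a $C_4$-free odd-signable graph with maximum degree at most $\delta$.
\end{theorem}

Several proofs are now known. The original one decomposes the graph repeatedly along laminar collections of cutsets, and finishes with the decomposition theorem of da Silva and Vu\v{s}kovi\'c \cite{dSV} and a bound on rankwidth. The shortest that we know of goes through a much more general theorem of Korhonen \cite{Korhonen}: a graph of bounded degree and large treewidth contains a large wall, or the line graph of one, as an induced subgraph. His argument is brief, but it is a reduction to the grid minor theorem \cite{RS5}; see \cite{BHKM} for bounds polynomial in the degree. A third route is due to Chudnovsky, Gartland, Hajebi, Lokshtanov and Spirkl \cite[Theorem~1.4]{CGHLS}. They showed that $C_4$-free odd-signable graphs have balanced separators dominated by a bounded number of vertices, which makes $f$ linear. This requires cutset theorems for wheels and pyramids, and a Ramsey-type theorem on how a connected subgraph can attach to many vertices. Chudnovsky, Hajebi and Trotignon \cite{CHT} carried that method over to graphs excluding thetas, prisms (in a slightly wider sense than ours) and a fixed star.

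The purpose of this paper is to give a proof that needs none of these tools, and in fact invokes no earlier result. Of the hypotheses on the class we use only the absence of thetas and prisms, which are defined in Section~\ref{sec:terms}.

\begin{theorem}\label{thm:main}
If $G$ is a (theta, prism)-free graph with maximum degree at most $\delta$, then $\tw(G)\le 57(\delta+1)$.
\end{theorem}

Odd-signable graphs are (theta, prism)-free (Lemma~\ref{lem:signable}), so Theorem~\ref{thm:main} implies Theorem~\ref{thm:acv}. Complete graphs show that the bound is optimal up to a constant factor.

\subsection{Outline of the proof of Theorem~\ref{thm:main}}

A \emph{weight function} on $G$ is a map $w:V(G)\to\mathbb{R}_{\ge0}$, extended to sets of vertices by summation. A set $X\subseteq V(G)$ is a \emph{$w$-balanced separator} if each component of $G\setminus X$ has weight at most $w(G)/2$. As in \cite{ACV}, we bound treewidth by finding balanced separators. The link is a standard lemma (see \cite{Reed,RS13}), whose proof we recall.

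\begin{lemma}\label{lem:tw}
Let $s$ be a positive integer. If $G$ has a $w$-balanced separator of size at most $s$ for every weight function $w$, then $\tw(G)\le 3s$.
\end{lemma}

\begin{proof}
We show by induction on $|U|$ that if $W\subseteq U\subseteq V(G)$ and $|W|\le 2s+1$, then $G[U]$ has a tree decomposition of width at most $3s$ with a bag containing $W$. If $|U|\le 3s+1$, one bag suffices. Otherwise, enlarge $W$ within $U$ so that $|W|=2s+1$. Take a balanced separator of size at most $s$ for the indicator function of $W$, and let $X$ be its intersection with $U$. For each component $D$ of $G[U\setminus X]$ we have $|W\cap D|\le s$, so the set $W_D=(W\cap D)\cup X$ has size at most $2s$. In particular, $D\cup X$ misses a vertex of $W$. By induction, $G[D\cup X]$ has a tree decomposition of width at most $3s$ with a bag containing $W_D$. Joining these bags, one for each $D$, to a new bag $W\cup X$ gives the required decomposition.
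\end{proof}

Write $N[Y]$ for the set of vertices that are in $Y$ or have a neighbor in $Y$. The main step is the following theorem, in which the degree plays no role.

\begin{theorem}\label{thm:sep}
Let $G$ be a (theta, prism)-free graph with a weight function $w$. Then $N[Y]$ is a $w$-balanced separator for some set $Y$ of at most $19$ vertices.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The separators given by Theorem~\ref{thm:sep} have size at most $19(\delta+1)$, so Lemma~\ref{lem:tw} applies with $s=19(\delta+1)$.
\end{proof}

The proof of Theorem~\ref{thm:sep} rests on one structural fact: for every hole $H$, the neighborhood of each component of $G\setminus N[H]$ is dominated by eight vertices. To use it, we find an induced path $P$, a component $B$ of $G\setminus N[P]$ and a vertex $x$ such that $N(B)\cup N[x]$ is a balanced separator. We take the longest initial segment of $P$ that can be cut off from most of the weight by the neighborhoods of eight vertices. A longer initial segment can be closed into a hole through $B$. The structural fact then separates this hole from a final segment of $P$, and by maximality it is the final segment that is cut off. These two cuts and three more vertices give the separator.

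Several ingredients are borrowed. The choice of $P$ is a form of the Gy\'arf\'as path argument \cite{Gyarfas}, as applied to separators in \cite{CPPT}. The idea of moving along $P$ until the heavy side of a cutset switches, and then combining two cutsets, comes from the sliding window argument of \cite{CGHLS}. Closing a piece of $P$ into a hole through $B$ appears in work of Chudnovsky, Gollin, Krnc and Milani\v{c} \cite[Section~3]{CGKM} on excluding a wheel as an induced minor. Sorting attachments into three types in order to find thetas and prisms is standard; see for instance \cite{CHT}. What we add is the observation that Lemma~\ref{lem:hole} supplies all the cutsets needed, and an extremal choice of the hole that makes Ramsey-type arguments unnecessary. To our knowledge, Theorem~\ref{thm:sep} was not previously known for all (theta, prism)-free graphs.

Section~\ref{sec:terms} fixes notation, Section~\ref{sec:holes} proves the fact about holes, and Section~\ref{sec:sep} proves Theorem~\ref{thm:sep}.

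\subsection{Terminology and notation}\label{sec:terms}

We identify a set $X\subseteq V(G)$ with the induced subgraph $G[X]$, and we put $N(X)=N[X]\setminus X$. A set $Y$ \emph{dominates} $X$ if $X\subseteq N[Y]$. Two sets are \emph{anticomplete} if they are disjoint and no edge joins them. All paths are induced, and $p_1\dd\cdots\dd p_k$ denotes the path with these vertices in this order. If $D$ is connected and $u,v\in N(D)$ are distinct, then there is a path from $u$ to $v$ with interior in $D$; it is a single edge when $u$ and $v$ are adjacent.

A \emph{theta} is formed by two nonadjacent vertices and three paths between them whose interiors are pairwise anticomplete. A \emph{prism} is formed by two disjoint triangles $a_1a_2a_3$ and $b_1b_2b_3$ and three disjoint paths, the $i$th from $a_i$ to $b_i$, with no further edges. A graph is \emph{(theta, prism)-free} if none of its induced subgraphs is a theta or a prism, and \emph{$C_4$-free} if it has no hole of length four. The next lemma is part of the easy direction of the characterization of odd-signable graphs in \cite{CCKV}.

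\begin{lemma}\label{lem:signable}
Every odd-signable graph is (theta, prism)-free.
\end{lemma}

\begin{proof}
The three holes of a theta cover each of its edges exactly twice, and the same is true of the three holes and two triangles of a prism. So under any labeling, the label sums of these three or five cycles have an even total, and they cannot all be odd.
\end{proof}

\section{Holes and dominated cutsets}\label{sec:holes}

This section contains our only use of the exclusion of thetas and prisms.

\begin{lemma}\label{lem:hole}
Let $H$ be a hole in a (theta, prism)-free graph $G$, and let $D$ be a component of $G\setminus N[H]$. Then $N(D)$ is dominated by a set of at most eight vertices.
\end{lemma}

\begin{proof}
The sets $D$ and $H$ are anticomplete, and $N(D)\subseteq N(H)$. Let $S_1$ be the set of vertices of $N(D)$ with exactly one neighbor in $H$, let $S_2$ be the set of those whose neighborhood in $H$ is an edge, and let $S_3$ be the rest of $N(D)$. As $H$ has no triangle, each vertex of $S_3$ has two nonadjacent neighbors in $H$.

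\medskip
\noindent\emph{(1) $S_1\cup S_2$ is dominated by at most three vertices.}
\smallskip

Let $u,v\in N(D)$ be distinct, and let $Q$ be a path from $u$ to $v$ with interior in $D$. If $u,v\in S_1$ and their neighbors in $H$ are distinct and nonadjacent, then $H\cup Q$ is a theta. So the vertices of $H$ with a neighbor in $S_1$ form a clique, and there are at most two of them. If $u,v\in S_2$ and their neighborhoods in $H$ are disjoint, then $H\cup Q$ is a prism. So the edges of $H$ given by the vertices of $S_2$ pairwise intersect, and since $H$ has no triangle, one vertex lies in all of them. This proves (1).

\medskip
\noindent\emph{(2) $S_3$ is dominated by at most five vertices.}
\smallskip

We may assume that there is a vertex $u\in S_3$. Let $a,b$ be nonadjacent neighbors of $u$ in $H$, and let $a^-,b^-$ be their predecessors in a cyclic orientation of $H$. Suppose that some $v\in S_3$ is not dominated by $\{u,a,b,a^-,b^-\}$. We find anticomplete paths $A_1,A_2$ in $H$, with $a\in A_1$ and $b\in A_2$, each containing a neighbor of $v$.

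If $v$ has a neighbor in both components of $H\setminus\{a,b\}$, then, being nonadjacent to $a^-$ and $b^-$, it has a neighbor in both components of $H\setminus\{a^-,b^-\}$. Take the latter two components as $A_1$ and $A_2$. Otherwise, one of the two paths of $H$ from $a$ to $b$ contains all neighbors of $v$ in $H$. Along this path, let $A_1$ run from $a$ to the first neighbor of $v$, and let $A_2$ run from the last neighbor of $v$ to $b$. These are anticomplete because $v$ has two nonadjacent neighbors in $H$.

Now $A_1,A_2,D$ are connected and pairwise anticomplete, and the nonadjacent vertices $u,v$ both have neighbors in each of them. Three paths from $u$ to $v$, with interiors in $A_1$, $A_2$ and $D$ respectively, form a theta, a contradiction. This proves (2).

\medskip
The lemma follows from (1) and (2).
\end{proof}

\section{Balanced separators in (theta, prism)-free graphs}\label{sec:sep}

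We now turn Lemma~\ref{lem:hole} into a balanced separator. Let $G$ be a (theta, prism)-free graph with a weight function $w$. Call a set of vertices \emph{heavy} if it is connected and has weight greater than $w(G)/2$. Any two heavy sets intersect, and a set is a $w$-balanced separator exactly when it meets every heavy set.

Say that $Y$ \emph{guards} $Z$ if every heavy set disjoint from $N[Y]$ is disjoint from $Z$. A set guards everything that it dominates. If $Y_1$ guards $Z_1$ and $Y_2$ guards $Z_2$, then $Y_1\cup Y_2$ guards every subset of $Z_1\cup Z_2$.

\begin{lemma}\label{lem:guard}
Let $H$ be a hole of $G$, and let $R$ be a path anticomplete to $H$. Then one of $N[H]$ and $N[R]$ is guarded by a set of at most eight vertices.
\end{lemma}

\begin{proof}
Let $D$ be the component of $G\setminus N[H]$ containing $R$. By Lemma~\ref{lem:hole}, some set $Y$ of at most eight vertices dominates $N(D)$. Every heavy set $F$ disjoint from $N[Y]$ is connected and avoids $N(D)$, so either $F\subseteq D$ or $F\cap N[D]=\emptyset$. If $D$ is heavy, only the first alternative can occur, and $Y$ guards $N[H]$. If $D$ is not heavy, only the second can occur, and $Y$ guards $N[R]$.
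\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
A balanced separator of a component of maximum weight is also a balanced separator of $G$, so we may assume that $G$ is connected. We may also assume that $G\setminus N[v]$ has a heavy component for some vertex $v$, since otherwise one vertex suffices. Hence we can choose a path $P=p_1\dd\cdots\dd p_k$ with $k\ge1$ and a heavy component $B$ of $G\setminus N[P]$, with $|B|$ minimum and, subject to that, with $k$ minimum. Then $B$ is anticomplete to $P$, and $\emptyset\ne N(B)\subseteq N(P)$.

\medskip
\noindent\emph{(1) There is a vertex $x\in N(B)$ whose only neighbor in $P$ is $p_1$.}
\smallskip

If $k=1$, any vertex of $N(B)$ will do. If $k\ge2$ and there is no such vertex, then every vertex of $N(B)$ has a neighbor in $P\setminus\{p_1\}$. So $B$ is a component of $G\setminus N[P\setminus\{p_1\}]$, contrary to the minimality of $k$. This proves (1).

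\medskip
\noindent\emph{(2) Every heavy set meets $N(B)\cup N[x]$.}
\smallskip

Suppose that a heavy set $F$ avoids $N(B)\cup N[x]$. As $F$ is connected and meets $B$, we have $F\subseteq B$. So $F$ avoids $N[P']$, where $P'$ is the path $x\dd p_1\dd\cdots\dd p_k$. The component of $G\setminus N[P']$ containing $F$ is heavy and is contained in $B\setminus N[x]$. Since $x$ has a neighbor in $B$, this contradicts the minimality of $|B|$. This proves (2).

\medskip
\noindent\emph{(3) $N(B)$ is guarded by a set of at most $18$ vertices.}
\smallskip

Write $P_t=\{p_1,\dots,p_t\}$. Let $i\in\{1,\dots,k\}$ be maximum such that $N[P_i]$ is guarded by a set of at most eight vertices; it exists because $\{p_1\}$ guards $N[P_1]$. It is enough to guard the set $S=N(B)\setminus N[P_i]$ with at most ten vertices, and we may assume that $S\neq\emptyset$.

Choose $y\in S$ whose \emph{last} neighbor on $P$ comes as early as possible. Let $p_j$ and $p_\ell$ be the first and last neighbors of $y$ on $P$. Then $i<j\le\ell$, so $j\ge2$ and $y\ne x$. By the choice of $y$,
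\[
S\subseteq N[\{p_\ell,\dots,p_k\}].
\]
If $k\le\ell+1$, then at most two vertices dominate $S$ and we are done. Otherwise, let $Q$ be a path from $x$ to $y$ with interior in $B$, and put
\[
H=P_j\cup Q,\qquad R=p_{\ell+2}\dd\cdots\dd p_k.
\]
The only edges between $P_j$ and $Q$ are $p_1x$ and $p_jy$, so $H$ is a hole. The path $R$ is anticomplete to $P_j$ because $j\le \ell$, to $x$ by (1), to $y$ by the definition of $\ell$, and to $B$. Thus $R$ is anticomplete to $H$.

Since $N[P_j]\subseteq N[H]$ and $j>i$, no set of at most eight vertices guards $N[H]$. By Lemma~\ref{lem:guard}, some set of at most eight vertices guards $N[R]$. Adding $p_\ell$ and $p_{\ell+1}$ to it gives a set of at most ten vertices that guards $S$. This proves (3).

\medskip
Let $Y$ consist of $x$ and the vertices given by (3), so that $|Y|\le19$. A heavy set disjoint from $N[Y]$ would avoid both $N(B)$ and $N[x]$, contrary to (2). Hence $N[Y]$ is a $w$-balanced separator.
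\end{proof}

\end{document}
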